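\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tl}{\mathcal{T}}
\newcommand{\hd}{\mathcal{H}}
\newcommand{\Fl}{\mathcal{F}\ell ags(\C^n)}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A short proof of the Monk formula for Peterson varieties]
{A short proof of the $S^1$-equivariant Monk formula for type $A$
Peterson varieties}
\author{Claude}
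\date{Autonomous unpublished manuscript}

\begin{abstract}
Harada and Tymoczko found a positive, integral \textbf{Chevalley-Monk
formula} for the Peterson Schubert classes in the $S^1$-equivariant
cohomology of the type $A_{n-1}$ Peterson variety. We deduce it from
Monk's rule for the flag variety and a single \textbf{interpolation
identity}, which amounts to the fact that a sequence with vanishing
second differences is an arithmetic progression. One application of
the identity shows that each Peterson Schubert class is a multiple of a
square-free monomial, and a second gives the Chevalley-Monk formula.
The proof needs no localization theorem, no Billey formula, no count of
subwords, and no prior knowledge of a module basis. The basis theorem
and the ring presentations follow in a few more lines.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

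Let $Y$ be the Peterson variety of type $A_{n-1}$. This note gives short
proofs of the two main theorems of Harada and Tymoczko \cite{HT}, namely
\begin{enumerate}
\item that the \emph{Peterson Schubert classes} $p_\A$, for
$\A\subseteq\{1,\ldots,n-1\}$, are an $H^*_{S^1}(\pt)$-module basis of
$H^*_{S^1}(Y)$ (Theorem~\ref{thm:basis}), and
\item their positive, integral \emph{Chevalley-Monk formula} for the
product of $p_\A$ with a degree-$2$ class $p_i$
(Theorem~\ref{thm:Monk}, which is \cite[Theorem 6.12]{HT}).
\end{enumerate}
From these we recover
\begin{enumerate}
\item[(3)] the presentations of $H^*_{S^1}(Y)$ and $H^*(Y)$ given in
\cite{HT} and in \cite{FHM} (Corollaries~\ref{cor:presentation}
and~\ref{cor:ordinary}).
\end{enumerate}
All of these statements are known, and our contribution is the
argument. The proof of (2) does not use (1), and it assumes no earlier
result about Peterson varieties.

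We first recall the existing approaches. Harada and Tymoczko embed
$H^*_{S^1}(Y)$ in the cohomology of the fixed points, prove the basis
theorem, and solve for the structure constants in terms of the values
of the $p_\A$ at fixed points. They compute those values by Billey's
formula, which takes an analysis of the roots attached to a chosen
reduced word, a factorization lemma, and a count of subwords. Drellich
\cite{Dre} extends this method to all Lie types. Goldin and Singh
\cite{GS} give a type-independent proof, which uses duality with
equivariant homology and a comparison with the permutohedral variety.

The calculation becomes much easier if two facts are granted: the
\textbf{quadratic relations} among the $p_i$ \cite{FHM,HHM}, and the
\textbf{Giambelli formula} of Bayegan and Harada \cite{BH} (also
observed by Naruse), which writes $p_\A$ as a multiple of
$\prod_{j\in\A}p_j$. Gui, Jia, Yu, Zhang, and Zhu \cite{GJYZZ} start
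from these facts to compute all structure constants in all Lie types.
In ordinary cohomology, Abe, Horiguchi, Kuwata, and Zeng \cite{AHKZ}
multiply the monomials directly, and then appeal to \cite{BH} to
identify them with Peterson Schubert classes. However, the equivariant
Giambelli formula is deduced in \cite{BH} from the Chevalley-Monk
formula itself, and in \cite{Dre,GS} from the machinery described
above.

Our observation is that the identity which multiplies the monomials
also proves the equivariant Giambelli formula. The proof of (2) then has
three steps.
\begin{itemize}
\item A cover of $Y$ by two open sets gives the quadratic relations.
These prescribe the second differences of $p_0,p_1,\ldots,p_n$, and so
yield an interpolation identity (Lemmas~\ref{lem:quadratic}
and~\ref{lem:interpolation}).
\item Monk's rule for the flag variety, applied at the end of the
\emph{leftmost} string of $\A$, is a three-term recursion among the
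Peterson Schubert classes. The identity solves this recursion, for all
$\A$ at once (Proposition~\ref{prop:Giambelli}).
\item The same identity, divided by a product of factorials, is the
Chevalley-Monk formula (Theorem~\ref{thm:Monk}).
\end{itemize}

Several ingredients come from earlier work, of which \cite{AHKZ} is the
closest. Our two open sets are the complements of the disjoint divisors
studied there, and Lemma~\ref{lem:interpolation} is the equivariant
version of \cite[Lemma 5.1]{AHKZ}. The twist by a character in
Lemma~\ref{lem:quadratic} appears in \cite{GS}. Using Monk's rule as a
recursion is the transition method of Lascoux and Sch\"utzenberger
\cite{LS}. In ordinary cohomology, the computation of Schubert classes
modulo the quadratic relations goes back to Klyachko \cite{Kly}; see
\cite{NT}. Also in ordinary cohomology, the one-string case of
Proposition~\ref{prop:Giambelli} appears in \cite[Proposition 4.6]{AZ}
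as a formula for elementary symmetric polynomials. Taking that formula
as given, Hashimoto \cite[Lemma 3.1]{Has} makes a calculation parallel
to our inductive step.

Unlike \cite{Dre,GS,GJYZZ}, we treat only type $A$. We leave open
whether the other Lie types admit an equally short recursion.

\bigskip
\noindent\textbf{Notation, terminology, and conventions.}
\medskip

Cohomology is singular cohomology with $\C$ coefficients, and
equivariant cohomology is that of the Borel construction. All Chern
classes are equivariant.

$[a,b]$ is the set of integers $j$ with $a\le j\le b$; it is empty if
$a>b$. The letters $\A,\B,\D$ denote subsets of $[1,n-1]$.

A \textbf{string} of $\A$ is a maximal nonempty interval contained in
$\A$. We write $\A!$ for the product of the factorials of the sizes of
the strings of $\A$. For instance $\{1,2,3,5,6\}!=3!\,2!$ and
$\emptyset!=1$.

A \textbf{gap} of $\A$ is an element of $[0,n]\setminus\A$. Two gaps
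$a<b$ are \textbf{neighboring} if $[a+1,b-1]\subseteq\A$.

Permutations are composed as functions and written in one-line
notation. The transposition of $j$ and $k$ is $(j\,k)$, and
$s_j=(j\ j{+}1)$. The length of $w$ is $\ell(w)$.

$e_1,\ldots,e_n$ is the standard basis of $\C^n$, and
$E_j=\langle e_1,\ldots,e_j\rangle$.

\section{Peterson varieties, $S^1$-actions, and Peterson Schubert
classes}\label{sec:setup}

This section contains the definitions, together with the one classical
result that the proof of the Chevalley-Monk formula requires.

\subsection{Schubert classes on the flag variety}

Let $\Fl$ be the variety of flags
$0=V_0\subset V_1\subset\cdots\subset V_n=\C^n$ with $\dim V_j=j$. We
also write $V_j$ for the tautological bundles. The torus $T$ of unitary
diagonal matrices acts on $\Fl$. We identify $w\in S_n$ with the fixed
flag $V_j=\langle e_{w(1)},\ldots,e_{w(j)}\rangle$, and write
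$\alpha(w)$ for the restriction of a class $\alpha$ to it. Put
\[
t_j=c_1(\C e_j),\qquad x_j=c_1(V_j/V_{j-1}),\qquad\text{so that }
x_j(w)=t_{w(j)}.
\]
The Schubert class $\sigma_w\in H_T^{2\ell(w)}(\Fl)$ is the class of the
closure of the orbit of $w$ under the invertible lower-triangular
matrices. In particular $\sigma_{\mathrm{id}}=1$.

\begin{fact}[Monk's rule for the flag variety \cite{KK,AF}]
\label{fact:Monk}
For $b\in[1,n-1]$ and $w\in S_n$ we have
$\sigma_{s_b}=\sum_{j\le b}(t_j-x_j)$ and
\begin{equation}\label{eq:flag-Monk}
(t_{w(b)}-x_b)\,\sigma_w
=\sum_{k>b}\sigma_{w\,(b\,k)}-\sum_{j<b}\sigma_{w\,(j\,b)},
\end{equation}
where both sums are restricted to terms indexed by permutations of
length $\ell(w)+1$.
\end{fact}

Equation~\eqref{eq:flag-Monk} is the difference of the usual rules for
$\sigma_{s_b}\sigma_w$ and $\sigma_{s_{b-1}}\sigma_w$; compare
\cite[Proposition 2.3]{Knu}, where the variables have the opposite sign.
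Recall that for $j<k$ we have $\ell(w\,(j\,k))=\ell(w)+1$ exactly when
$w(j)<w(k)$ and no position between $j$ and $k$ holds a value between
$w(j)$ and $w(k)$.

\subsection{The Peterson variety and its circle action}

Define $N\colon\C^n\to\C^n$ by $Ne_1=0$ and $Ne_j=e_{j-1}$ for $j>1$.
The \textbf{Peterson variety} is
\[
Y=\{V_\bullet\in\Fl : NV_j\subseteq V_{j+1}\text{ for }1\le j\le n-1\}.
\]
An $N$-stable subspace of dimension $j$ lies in $\ker N^j=E_j$. Hence
\begin{equation}\label{eq:stable}
NV_j\subseteq V_j\quad\text{if and only if}\quad V_j=E_j.
\end{equation}
Let $S^1\subseteq T$ be the group of matrices
$g_z=\diag(z^n,z^{n-1},\ldots,z)$ with $|z|=1$. It preserves $Y$, since
\begin{equation}\label{eq:commute}
g_zN=z\,Ng_z.
\end{equation}
Let $\C_1$ be the line on which $g_z$ acts by $z$, and put
$t=c_1(\C_1)$, so that $H^*_{S^1}(\pt)=\C[t]$. We keep the names $t_j$
and $x_j$ for the images of these classes in $H^*_{S^1}(Y)$, where
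$t_j=(n+1-j)t$.

\begin{definition}
For $\A=\{j_1<\cdots<j_r\}$ let $v_\A=s_{j_1}\cdots s_{j_r}$. The
\textbf{Peterson Schubert class} $p_\A$ is the image of $\sigma_{v_\A}$
under $H^*_T(\Fl)\to H^*_{S^1}(Y)$. We set $p_i=p_{\{i\}}$ for
$i\in[1,n-1]$, and
\[
p_0=p_n=0,\qquad \Pi_\A=\prod_{j\in\A}p_j.
\]
\end{definition}

By Fact~\ref{fact:Monk}, and since $V_n=E_n$, for all $i\in[0,n]$ we have
\begin{equation}\label{eq:pi}
p_i=\sum_{j\le i}(t_j-x_j)=c_1(E_i)-c_1(V_i).
\end{equation}

Finally, let $w_\A$ be the permutation that reverses $[a+1,b]$ for each
pair $a<b$ of neighboring gaps of $\A$. Its flag has $V_a=E_a$ and then
acquires $e_b,e_{b-1},\ldots,e_{a+1}$ in turn, so it is an $S^1$-fixed
point of $Y$. For such $a,b$ and for $a\le i\le b$,
Equation~\eqref{eq:pi} gives
\begin{equation}\label{eq:value}
p_i(w_\A)=\sum_{j\le i}(w_\A(j)-j)\,t
=\sum_{j=a+1}^{i}(a+b+1-2j)\,t=(i-a)(b-i)\,t.
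\end{equation}
In particular $p_i(w_\A)\neq0$ if and only if $i\in\A$.

\section{An interpolation identity and the Giambelli
formula}\label{sec:identity}

We now prove the identity on which everything rests, and use it to
compute the classes $p_\A$. The geometry of $Y$ enters through the
following lemma.

\begin{lemma}\label{lem:quadratic}
For $j\in[1,n-1]$ the following holds in $H^*_{S^1}(Y)$:
\begin{equation}\label{eq:quadratic}
p_j\,(2p_j-p_{j-1}-p_{j+1}-2t)=0.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:pi}, the second factor equals $x_{j+1}-x_j-t$. Let
$U\subseteq Y$ be the set where the coordinate projection $V_j\to E_j$
is an isomorphism, and let $U'\subseteq Y$ be the set where
$V_j\ne E_j$. These sets are open and $S^1$-invariant, and they cover
$Y$.

On $U$ the class $p_j=c_1(E_j)-c_1(V_j)$ vanishes. By the definition of
$Y$, the operator $N$ induces a map of line bundles
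\[
(V_j/V_{j-1})\otimes\C_1\longrightarrow V_{j+1}/V_j .
\]
It is equivariant by \eqref{eq:commute}, and it is an isomorphism over
$U'$ by \eqref{eq:stable}. So $x_{j+1}-x_j-t$ vanishes on $U'$. The two
factors therefore lift to $H^2_{S^1}(Y,U)$ and $H^2_{S^1}(Y,U')$, and
their product lifts to $H^4_{S^1}(Y,U\cup U')=0$.
\end{proof}

\begin{lemma}[The interpolation identity]\label{lem:interpolation}
Suppose $0\le a<b\le n$ and $[a+1,b-1]\subseteq\A$. Then for
$a\le i\le b$,
\begin{equation}\label{eq:interpolation}
p_i\,\Pi_\A=\Bigl((i-a)(b-i)\,t+\frac{b-i}{b-a}\,p_a
+\frac{i-a}{b-a}\,p_b\Bigr)\Pi_\A .
\end{equation}
\end{lemma}

\begin{proof}
Put $f_j=\bigl(p_j-(j-a)(b-j)t\bigr)\Pi_\A$. If $a<j<b$ then $p_j$ is a
factor of $\Pi_\A$, so
\[
2f_j-f_{j-1}-f_{j+1}=(2p_j-p_{j-1}-p_{j+1}-2t)\,\Pi_\A=0
\]
by \eqref{eq:quadratic}. Thus $f_a,\ldots,f_b$ is an arithmetic
progression from $p_a\Pi_\A$ to $p_b\Pi_\A$, which is the assertion.
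\end{proof}

Our first application is the Giambelli formula of \cite{BH}.

\begin{proposition}\label{prop:Giambelli}
For every $\A\subseteq[1,n-1]$ we have $p_\A=\Pi_\A/\A!$.
\end{proposition}

\begin{proof}
We induct on the sum of the elements of $\A$. Both sides are $1$ if
$\A=\emptyset$. Otherwise let $[a+1,b]$ be the leftmost string of $\A$,
let $m=b-a$ be its size, and put $\D=\A\setminus\{b\}$. Then
\[
v_\D=(1,\ldots,a,\ \ a+2,\ldots,b,\ \ \underline{a+1},\ \ b+1,\ \
*,\ldots,*),
\]
where the underlined entry is in position $b$ and the starred entries
exceed $b+1$. Exchanging the underlined entry with another one raises
the length by exactly one in just two cases. The other entry may be
$b+1$, which gives $v_\A$. If $a\geq1$ it may also be $a$, which gives
$v_{\D\cup\{a\}}$. Hence \eqref{eq:flag-Monk} restricts on $Y$ to
\begin{equation}\label{eq:recursion}
p_\A=(t_{a+1}-x_b)\,p_\D+p_{\D\cup\{a\}},
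\end{equation}
with the last term omitted if $a=0$.

We have $\D!=\A!/m$. For $a\ge1$ the set $\D\cup\{a\}$ is $\A$ with its
leftmost string moved one step to the left, so $(\D\cup\{a\})!=\A!$.
Moreover $t_{a+1}-x_b=(m-1)t+p_b-p_{b-1}$ by \eqref{eq:pi}. The inductive
hypothesis now turns \eqref{eq:recursion} into
\[
\A!\;p_\A=\bigl(m(m-1)t+m\,p_b-m\,p_{b-1}+p_a\bigr)\,\Pi_\D,
\]
which is also valid for $a=0$ because $p_0=0$.
Lemma~\ref{lem:interpolation}, applied to $\D$ with $i=b-1$, says that
\[
m\,p_{b-1}\,\Pi_\D=\bigl(m(m-1)t+p_a+(m-1)p_b\bigr)\,\Pi_\D .
\]
Substituting leaves $\A!\;p_\A=p_b\,\Pi_\D=\Pi_\A$.
\end{proof}

\section{An $H^*_{S^1}(\pt)$-module basis of Peterson Schubert
classes}\label{sec:basis}

The next theorem shows that the coefficients in the Chevalley-Monk
formula are uniquely determined, and it is needed for the ring
presentations. The proof of Theorem~\ref{thm:Monk} does not depend on
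it.

\begin{theorem}[Harada-Tymoczko]\label{thm:basis}
We have $p_\A(w_\B)\ne0$ if and only if $\A\subseteq\B$. The classes
$p_\A$, for $\A\subseteq[1,n-1]$, are a $\C[t]$-module basis of
$H^*_{S^1}(Y)$.
\end{theorem}

\begin{proof}
The first claim follows from Proposition~\ref{prop:Giambelli} and
\eqref{eq:value}. Given a nontrivial $\C[t]$-linear combination
$\sum c_\A p_\A$, choose $\B$ minimal under inclusion with $c_\B\ne0$.
The value of the combination at $w_\B$ is $c_\B\,p_\B(w_\B)\neq0$. So the
$p_\A$ are independent, and their span has Hilbert series
$(1+q^2)^{n-1}/(1-q^2)$.

The Poincar\'e polynomial of $Y$ is $(1+q^2)^{n-1}$
(Proposition~\ref{prop:paving}). As it has only even-degree terms, the
Serre spectral sequence of $Y\times_{S^1}ES^1\to BS^1$ degenerates.
Thus $H^*_{S^1}(Y)$ has the same Hilbert series as the span of the
$p_\A$, and the two coincide.
\end{proof}

\section{The equivariant Monk formula for Peterson
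varieties}\label{sec:Monk}

A second application of Lemma~\ref{lem:interpolation} gives the main
theorem.

\begin{theorem}[The Chevalley-Monk formula of Harada and Tymoczko]
\label{thm:Monk}
Let $i\in[1,n-1]$ and $\A\subseteq[1,n-1]$. Then in $H^*_{S^1}(Y)$,
\begin{equation}\label{eq:Monk}
p_i\cdot p_\A=p_i(w_\A)\,p_\A
+\sum_{k\in[1,n-1]\setminus\A}c^{\A\cup\{k\}}_{i,\A}\;p_{\A\cup\{k\}} .
\end{equation}
Here $p_i(w_\A)$ is given by \eqref{eq:value}, and if $[\tl,\hd]$ is the
string of $\B=\A\cup\{k\}$ that contains $k$, then
\begin{equation}\label{eq:constants}
c^{\B}_{i,\A}=
\begin{cases}
(\hd-i+1)\dbinom{\hd-\tl+1}{k-\tl}&\text{if }k\le i\le\hd,\\[3ex]
(i-\tl+1)\dbinom{\hd-\tl+1}{k-\tl+1}&\text{if }\tl\le i\le k-1,\\[3ex]
0&\text{if }i\notin[\tl,\hd].
\end{cases}
\end{equation}
In particular each $c^\B_{i,\A}$ is a non-negative integer, and
$p_i(w_\A)$ is a non-negative integer multiple of $t$.
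\end{theorem}

\begin{proof}
Adding $k$ to $\A$ replaces $[\tl,k-1]$ and $[k+1,\hd]$, each of which
is a string of $\A$ or empty, by the single string $[\tl,\hd]$. So
Proposition~\ref{prop:Giambelli} gives
\begin{equation}\label{eq:add-k}
p_k\,p_\A=\frac{\B!}{\A!}\,p_\B
=\frac{(\hd-\tl+1)!}{(k-\tl)!\,(\hd-k)!}\;p_\B .
\end{equation}

Suppose $i\notin\A$. Then $p_i(w_\A)=0$, and $i\in[\tl,\hd]$ only for
$k=i$. Thus \eqref{eq:Monk} is the case $k=i$ of \eqref{eq:add-k}.

Suppose $i\in\A$, and let $a<i<b$ be the neighboring gaps around $i$.
Then $i\in[\tl,\hd]$ exactly when $k=a$ or $k=b$. Dividing
\eqref{eq:interpolation} by $\A!$ and using \eqref{eq:value}, we get
\begin{equation}\label{eq:three-terms}
p_i\,p_\A=p_i(w_\A)\,p_\A+\frac{b-i}{b-a}\,p_a\,p_\A
+\frac{i-a}{b-a}\,p_b\,p_\A .
\end{equation}
The second term is zero if $a=0$, and the third is zero if $b=n$.
Otherwise we expand them by \eqref{eq:add-k}. For $k=a$ we have
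$\hd=b-1$, and for $k=b$ we have $\tl=a+1$. The two fractions in
\eqref{eq:three-terms} are therefore, respectively,
\[
\frac{\hd-i+1}{\hd-k+1}\qquad\text{and}\qquad\frac{i-\tl+1}{k-\tl+1}.
\]
Multiplying them by the coefficient in \eqref{eq:add-k} gives the first
and second lines of \eqref{eq:constants}.
\end{proof}

\begin{example}
Let $n=7$, $\A=\{1,2,3,5,6\}$, and $\B=[1,6]$. By \eqref{eq:add-k},
\[
p_4\,p_\A=\frac{6!}{3!\,2!}\,p_\B=60\,p_\B .
\]
The gaps around $i=3$ are $0$ and $4$, so \eqref{eq:three-terms} gives
\[
p_3\,p_\A=3t\,p_\A+\tfrac34\,p_4\,p_\A=3t\,p_\A+45\,p_\B .
\]
Both products agree with the example in \cite[Section 6]{HT}.
\end{example}

We finish with the ring presentations. The first is from \cite{HT}, and
the second is due to Fukukawa, Harada, and Masuda \cite{FHM}.

\begin{corollary}\label{cor:presentation}
As a commutative $\C[t]$-algebra, $H^*_{S^1}(Y)$ is presented by either
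\begin{enumerate}
\item the generators $p_\A$, with the relations $p_\emptyset=1$ and
\eqref{eq:Monk}, or
\item the generators $p_1,\ldots,p_{n-1}$, with the relations
\eqref{eq:quadratic}.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $R$ be the algebra defined by either presentation. In case (1), the
relations with $i\notin\A$ make each $p_\A$ a nonzero multiple of
$\Pi_\A$. So in both cases $R$ is generated by the $p_i$. The
$\C[t]$-span of the $\Pi_\A$ in $R$ contains $1$ and is stable under
multiplication by each $p_i$. This follows from \eqref{eq:Monk} in case
(1), and in case (2) from Lemma~\ref{lem:interpolation}, whose proof
uses only \eqref{eq:quadratic}. Hence the $\Pi_\A$ span $R$. The natural
map $R\to H^*_{S^1}(Y)$ sends them to a basis, so it is an isomorphism.
\end{proof}

\begin{corollary}\label{cor:ordinary}
The images of the $p_\A$ in $H^*(Y)$ are a $\C$-basis. With $t$ set to
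$0$, Theorem~\ref{thm:Monk} and Corollary~\ref{cor:presentation} hold
for $H^*(Y)$.
\end{corollary}

\begin{proof}
Since the spectral sequence in the proof of Theorem~\ref{thm:basis}
degenerates, the forgetful map identifies $H^*(Y)$ with
$H^*_{S^1}(Y)/(t)$.
\end{proof}

\appendix
\section{The Betti numbers of the Peterson variety}

The paving below is well known; see \cite{Tym}. It is used only for
Theorem~\ref{thm:basis} and the two corollaries, and we include a proof
to keep the note self-contained.

\begin{proposition}\label{prop:paving}
The sets
$Y_\A=\{V_\bullet\in Y: V_j\ne E_j\text{ exactly when }j\in\A\}$
form a paving of $Y$ by affine spaces $Y_\A\cong\C^{|\A|}$. Hence $Y$ has
Poincar\'e polynomial $(1+q^2)^{n-1}$.
\end{proposition}

\begin{proof}
Let $V_\bullet\in Y_\A$, let $a<b$ be neighboring gaps of $\A$, and write
$V_{a+1}=E_a+\langle y\rangle$. By \eqref{eq:stable} we have
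$V_{j+1}=V_j+NV_j$ for $a<j<b$, so
\begin{equation}\label{eq:cell}
V_{a+r}=E_a+\langle y,Ny,\ldots,N^{r-1}y\rangle\qquad(1\le r\le b-a).
\end{equation}
Since $V_b=E_b$, the vector $y$ lies in $E_b\setminus E_{b-1}$. There is
thus a unique choice of it of the form $e_b+\sum_{a<j<b}y_je_j$.
Conversely, any scalars $(y_j)_{j\in\A}$ define a flag in $Y_\A$ by
\eqref{eq:cell}. This identifies $Y_\A$ with $\C^{|\A|}$. The union of
the $Y_\A$ with $|\A|\le d$ is closed for each $d$, so these cells pave
$Y$. The closures of the cells of an affine paving of a projective
variety give a basis of its homology \cite[Example 19.1.11]{Ful}, and
the last claim follows.
\end{proof}

\end{document}
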